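\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{On the distortion of the four strand Burau representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit infinitely many conjugacy classes of four strand braids whose Burau matrices are all conjugate. It follows that the Burau representation of $B_4$ is at least quadratically distorted, in characteristic zero and modulo every prime, and that infinitely many links of braid index four share a HOMFLY polynomial. We also show that the unfaithful complex specialisations are dense in the plane, and that the image modulo any prime has full limit set on its Euclidean building.
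\end{abstract}

\maketit\le

\section{Introduction}

The (reduced) {\em Burau representation}
\[ \beta_n\colon B_n\rightarrow GL(n-1,{\bf Z}[t,t^{-1}]) \]
is faithful for $n\le3$ and unfaithful for $n\ge5$ (\cite{Mo}, \cite{LP} and \cite{Big1}). Bharathram, Birman and Brendle have recently announced that $\beta_4$ is faithful \cite{BBB}; nothing proved below depends on this. Cooper and Long \cite{CL2} asked whether there is a prime $p$ for which $\beta_4$ is faithful with coefficients in the field ${\bf Z}_p$ of $p$ elements. It is not when $p=2$, $3$ or $5$ (\cite{CL1}, \cite{CL2} and \cite{GWY}), and the question is open for larger primes.

Their method was to let the image act on a Euclidean building. For any field $F$, the valuation at infinity on $F(t)$ defines a two dimensional building $\Delta(F)$, whose vertices are homothety classes of lattices in $F(t)^3$; see \cite{Br}. Write $I$ for the class of the standard lattice and $\deg A$ for the largest degree of an entry of $A\in GL(3,F(t))$. The distance from $I$ to $A\cdot I$ is comparable to $\deg A+\deg A^{-1}$. The centre of $B_4$ acts trivially, and we write $|w|$ for the word length of a braid $w$ in $B_4/centre(B_4)$.

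The natural way to prove faithfulness is to show that a long braid must move $I$ a long way. This is how Krammer \cite{Kr} treats the Lawrence--Krammer representation, whose degrees measure Garside length. For $\beta_4$, ping-pong on the building has been used to handle certain subgroups (\cite{AFN} and \cite{WZ}), and the comparison between degree and Garside length underlies both \cite{CI} and the search in \cite{GWY}. One is led to ask:

\begin{question}\label{q}
Is there a field $F$ for which the orbit map
\[ B_4/centre(B_4)\rightarrow\Delta(F) \]
is a quasi-isometric embedding?
\end{question}

We show that there is not. Put
\[ \tau=\sigma_1\sigma_3,\qquad h=\sigma_2\sigma_1^2\sigma_2,\qquad h'=\sigma_2\sigma_3^2\sigma_2,\qquad a=h\tau h^{-1},\qquad b=h'\sigma_1h'^{-1}, \]
and for each integer $N$ define a pure braid
\[ w_N=\tau^{-N}a^{-1}b\;\;\tau^{N}a^{-1}b^{-1}\;\;\tau^{-N}ab^{-1}\;\;\tau^{N}ab. \]

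\begin{theorem}\label{main}
\begin{enumerate}
\item For every field $F$ there is a matrix $R\in GL(3,F(t))$ such that $\beta_4(w_N)=R^{-N}\beta_4(w_0)R^N$ for all $N$.
\item There is a constant $c>0$ such that $|w_N^{\,r}|\ge cNr$ for all $r\ge1$ and all large $N$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{distorted}
The braids $w_N$ lie in infinitely many conjugacy classes, but their Burau matrices all have the same characteristic polynomial.

For large $N$ the braid $w_N^{\,N}$ has length at least $cN^2$. Over any field $F$, its Burau matrix involves only powers $t^i$ with $|i|=O(N)$, and it moves $I$ a distance $O(N)$. In particular, the answer to Question \ref{q} is no.
\end{corollary}

The idea behind Theorem \ref{main} is geometric. Squier \cite{Sq} showed that $\beta_4$ preserves a hermitian form. In the resulting projective geometry $\tau$ is a complex reflection in a point, so it is the product of reflections in any two perpendicular lines through that point. We find a periodic right angled polygon whose vertices are fixed points of conjugates of $\tau$. If one twists alternately forwards and backwards at successive vertices, the reflections in the sides cancel in pairs. The matrix $R$ is the reflection in one side, and its entries have denominators. The cancellation takes place among matrices and not among braids, which we prove by giving the strands two colours.

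Cancelling twist regions recall Kanenobu's infinite families of knots with a common HOMFLY polynomial \cite{Ka}, and the links of \cite{EKT}. Stoimenow \cite{St} showed that only finitely many closed three strand braids can share a HOMFLY polynomial. This finiteness fails at the very next braid index:

\begin{corollary}\label{links}
There are infinitely many distinct links of braid index four with the same HOMFLY polynomial, and hence the same Jones polynomial.
\end{corollary}

The powers of $\tau$ are responsible for two further phenomena. The first concerns specialisations of $t$. For $B_3$ the unfaithful values are confined to an annulus \cite{MOV}, and the image is discrete for whole intervals of real values \cite{Sc1}. For $B_4$, sporadic unfaithful values are known \cite{Big2}, as are discrete ones at certain Salem numbers \cite{Sc2}. We prove:

\begin{theorem}\label{dense}
The values of $t$ at which $\beta_4$ is unfaithful are dense in ${\bf C}$, and the real such values are dense in ${\bf R}$. The values at which the image is discrete in $PGL(3,{\bf C})$ are nowhere dense, both in ${\bf C}$ and in ${\bf R}$.
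\end{theorem}

Thus no argument which survives a perturbation of $t$ can prove that a specialisation of $\beta_4$ is faithful. The second concerns the building of Cooper and Long. The chambers at infinity of $\Delta({\bf Z}_p)$ are the flags in the projective plane over the local field ${\bf Z}_p((1/t))$.

\begin{theorem}\label{minimal}
For every prime $p$, the image of $\beta_4\otimes{\bf Z}_p$ acts minimally on the chambers at infinity of $\Delta({\bf Z}_p)$. In particular its limit set is the whole flag space.
\end{theorem}

We do not settle the question of Cooper and Long. These results show that if it has a positive answer, then the faithful image is distorted and has the same limit set as a lattice.

\section{The conjugating matrix}

In this section the coefficients lie in an arbitrary field $F$. We take $\beta_4$ in the form
\[
\sigma_1\mapsto\begin{pmatrix}-t&0&0\\1&1&0\\0&0&1\end{pmatrix},\quad
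\sigma_2\mapsto\begin{pmatrix}1&t&0\\0&-t&0\\0&1&1\end{pmatrix},\quad
\sigma_3\mapsto\begin{pmatrix}1&0&0\\0&1&t\\0&0&-t\end{pmatrix},
\]
acting on columns $(X_1,X_2,X_3)^T$, and we use the same letter for a braid and its matrix. Put $q=-t$ and $[n]=1+q+\dots+q^{n-1}$. As in \cite{Lee}, it is convenient to diagonalise $\sigma_1$ and $\sigma_3$. In the coordinates
\[ x=X_1,\qquad y=tX_3,\qquad z=(q-1)X_2-x-y \]
we have
\begin{equation}\label{gens}
\sigma_1=\diag(q,1,1),\qquad \sigma_3=\diag(1,q,1),\qquad \sigma_2=1+\frac{\rho\,\phi}{q-1},
\end{equation}
where $\rho=(-q,-q,1+q^2)^T$ and $\phi=(1,1,1)$. So $\tau=1+(q-1)P$, where $P=\diag(1,1,0)$. Interchanging $x$ and $y$ interchanges $\sigma_1$ and $\sigma_3$ and fixes $\sigma_2$. Multiplying out gives
\begin{equation}\label{h}
h=\begin{pmatrix}-q&0&0\\0&[3]&q[2]\\0&-[4]&-q[3]\end{pmatrix}.
\end{equation}

Put $k=h\sigma_3h^{-1}$. Since $h$ commutes with $\sigma_1$, we have $a^j=\sigma_1^jk^j$. The matrix $b$ is obtained from $k$ by interchanging $x$ and $y$. Write
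\[ c_j=q^j-1,\qquad \chi=q^{-2}[3]^2,\qquad \mu=q^{-2}[2][3],\qquad \nu=-q^{-2}[3][4], \]
and $A_j=1+c_j\chi$, $D_j=1+c_j(1-\chi)$. From (\ref{h}) and the identity $[3]^2-[2][4]=q^2$ we obtain
\begin{equation}\label{ab}
a^j=\begin{pmatrix}q^j&0&0\\0&A_j&c_j\mu\\0&c_j\nu&D_j\end{pmatrix},\qquad
b^i=\begin{pmatrix}A_i&0&c_i\mu\\0&1&0\\c_i\nu&0&D_i\end{pmatrix}.
\end{equation}
As $\det k=q$, we have
\begin{equation}\label{det}
A_jD_j-c_j^2\mu\nu=q^j.
\end{equation}

For $i,j\in\{1,-1\}$ define a matrix, a column and a row by
\[ g(i,j)=a^jb^i,\qquad \eta(i,j)=(c_j,\,-c_iD_j,\,0)^T,\qquad \xi(i,j)=(q^ic_j,\,-c_iA_j,\,0). \]

\begin{lemma}\label{edge}
With the arguments $(i,j)$ omitted,
\[ g\eta=q^j(c_jA_i,\,-c_i,\,0)^T,\qquad \xi g^{-1}=(q^{-j}c_jD_i,\,-c_i,\,0),\qquad \xi\eta\ne0. \]
\end{lemma}

\begin{proof}
We have $b^i\eta=(c_jA_i,-c_iD_j,c_ic_j\nu)^T$, and applying $a^j$ and using (\ref{det}) gives the first formula. Similarly
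\[ (q^{-j}c_jD_i,\,-c_i,\,0)\,a^j=(c_jD_i,\,-c_iA_j,\,-c_ic_j\mu), \]
and multiplying this on the right by $b^i$ gives $\xi$. Finally,
\[ \xi\eta=q^ic_j^2+c_i^2A_jD_j=q^ic_j^2+q^jc_i^2+c_i^2c_j^2\mu\nu. \]
Since $\mu\nu$ has degree four, the last term has strictly larger degree than the other two. Its leading coefficient is $-1$, so the sum is nonzero in every characteristic.
\end{proof}

We may therefore form the rank one idempotent $E(i,j)=\eta\,\xi/(\xi\eta)$. The next lemma expresses the fact that consecutive sides of the polygon meet at right angles.

\begin{lemma}\label{corner}
$g(i,j)\,E(i,j)\,g(i,j)^{-1}+E(-j,i)=P$.
\end{lemma}

\begin{proof}
By Lemma \ref{edge}, both terms are rank one idempotents whose third row and third column vanish. It therefore suffices to show that their product is zero in both orders. Since $c_{-j}=-q^{-j}c_j$, we have
\[ \eta(-j,i)=(c_i,\,q^{-j}c_jD_i,\,0)^T,\qquad \xi(-j,i)=q^{-j}(c_i,\,c_jA_i,\,0). \]
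Comparing with Lemma \ref{edge}, the row $\xi(-j,i)$ annihilates $g(i,j)\eta(i,j)$, and the row $\xi(i,j)g(i,j)^{-1}$ annihilates $\eta(-j,i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
The map $(i,j)\mapsto(-j,i)$ cyclically permutes the pairs $(1,1)$, $(-1,1)$, $(-1,-1)$ and $(1,-1)$. The corresponding matrices are
\[ g_1=ab,\qquad g_2=ab^{-1},\qquad g_3=a^{-1}b^{-1},\qquad g_4=a^{-1}b, \]
so that
\begin{equation}\label{word}
w_N=\tau^{-N}g_4\,\tau^{N}g_3\,\tau^{-N}g_2\,\tau^{N}g_1.
\end{equation}
Let $E_1,\dots,E_4$ be the corresponding idempotents and put $R_e=1+(q-1)E_e$, with indices read modulo four. By Lemma \ref{corner}, $\tau$ is the product of the commuting matrices $R_{e+1}$ and $g_eR_eg_e^{-1}$. Hence $\tau^Ng_e=R_{e+1}^Ng_eR_e^N$ for every integer $N$. Substituting in (\ref{word}),
\[ w_N=(R_1^{-N}g_4R_4^{-N})(R_4^{N}g_3R_3^{N})(R_3^{-N}g_2R_2^{-N})(R_2^{N}g_1R_1^{N})=R_1^{-N}w_0R_1^{N}, \]
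and we take $R=R_1$.
\end{proof}

\section{The length of the braids $w_N$}

Let $H$ be the subgroup of index six in $B_4$ whose elements preserve each of the sets of strands $\{1,2\}$ and $\{3,4\}$. It contains $\sigma_1$, $\sigma_3$, $a$ and $b$. Colour the first two strands $t_1$ and the last two $t_2$. The coloured Burau, or reduced Gassner, matrices give a representation
\[ \gamma\colon H\rightarrow GL(3,{\bf Z}[t_1^{\pm1},t_2^{\pm1}]), \]
in which the variable $t$ in the matrix of a crossing is replaced by the colour of the undercrossing strand. We use the following standard properties (\cite[Chapter 3]{Bir} and \cite{Mor}).
\begin{itemize}
\item Setting $t_1=t_2=t$ gives $\beta_4$.
\item $\gamma(\sigma_1)$ and $\gamma(\sigma_3)$ are the Burau matrices with $t=t_1$ and $t=t_2$ respectively.
\item The full twist $\omega$ acts as the scalar $\zeta=t_1^2t_2^2$.
\item If $w$ is a pure braid and $\mathcal A$ is the multivariable Alexander polynomial of its closure, then $(1-\zeta)\mathcal A(t_1,t_1,t_2,t_2)=\det(1-\gamma(w))$ up to a unit.
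\end{itemize}

Put $q_1=-t_1$ and $q_2=-t_2$, and define
\[ P_x=\frac{\gamma(\sigma_1)-1}{q_1-1},\qquad P_y=\frac{\gamma(\sigma_3)-1}{q_2-1},\qquad P_z=1-P_x-P_y. \]
These are mutually annihilating idempotents. When $t_1=t_2$ they become the projections onto the three axes of the coordinates $x,y,z$. We have $\gamma(\tau)^N=q_1^NP_x+q_2^NP_y+P_z$, so (\ref{word}) gives an expansion
\begin{equation}\label{trace}
\tr\gamma(w_N)=\sum_{m,n}f_{mn}\,q_1^{mN}q_2^{nN}.
\end{equation}
The sum is finite, and the coefficients $f_{mn}$ are independent of $N$. They are Laurent polynomials divided by powers of $q_1-1$ and $q_2-1$.

\begin{lemma}\label{top}
The coefficient $f_{20}$ is nonzero, even after setting $t_1=t_2$.
\end{lemma}

\begin{proof}
The only way to obtain $q_1^{2N}$ is to choose $P_x$ in both factors $\tau^N$ and $P_z$ in both factors $\tau^{-N}$. When $t_1=t_2$, the coefficient is therefore the product of matrix entries
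\[ (g_4)_{31}\,(g_3)_{13}\,(g_2)_{31}\,(g_1)_{13} \]
in the coordinates $x,y,z$. By (\ref{ab}) we have $g(i,j)_{13}=q^jc_i\mu$ and $g(i,j)_{31}=D_jc_i\nu$, and these are nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Choose complex values with $|q_1|>|q_2|>1$ and $f_{20}\ne0$. Each monomial in (\ref{trace}) is a product of two factors from $\{q_1^N,q_2^N,1\}$ and two from $\{q_1^{-N},q_2^{-N},1\}$. So $q_1^{2N}$ exponentially dominates the others, and for large $N$ the spectral radius of $\gamma(w_N)$ is at least $|q_1|^N$. Also $\det\gamma(w_N)=1$, since each of $\tau$, $a$ and $b$ has exponent sum zero in $w_N$.

The function $w\mapsto\log\bigl(\|\gamma(w)\|/|\det\gamma(w)|^{1/3}\bigr)$, formed with the operator norm, is subadditive on $H$ and unchanged by multiplication by $\omega$. As $H$ has finite index, this function is bounded above by a constant multiple of $|w|$. Its value at $w_N^{\,r}$ is at least $Nr\log|q_1|$.
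\end{proof}

\begin{proof}[Proof of Corollary \ref{distorted}]
The stable length $\lim_{r}|w^r|/r$ is a conjugacy invariant, and for $w=w_N$ it tends to infinity with $N$. This and Theorem \ref{main}(1) give the first assertion.

For the second, $\beta_4(w_N^{\,N})=R^{-N}\beta_4(w_0)^NR^N$ is a product of $3N$ matrices from a fixed finite set, and so is its inverse. Their entries therefore have poles of order $O(N)$ at $t=0$ and at $t=\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{links}]
By \cite{J}, the HOMFLY polynomial of a closed four strand braid is determined by its traces in the five irreducible representations of the Hecke algebra. Up to scalars which depend only on the exponent sum, these are two trivial representations, $\beta_4$, its exterior square, and a two dimensional representation which factors through the map $B_4\rightarrow B_3$ identifying $\sigma_3$ with $\sigma_1$. This map sends $\tau$ and $a$ to $\sigma_1^2$ and sends $b$ to $\sigma_1$, so it kills $w_N$. Hence for fixed $\epsilon\in\{0,1\}$, the closures $L_N$ of the braids $\omega^\epsilon w_N$ all have the same HOMFLY polynomial. They have four components, and so have braid index exactly four.

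To distinguish them, consider
\[ \det(1-\gamma(\omega^\epsilon w_N))=1-\zeta^\epsilon\tr\gamma(w_N)+\zeta^{2\epsilon}\tr\gamma(w_N^{-1})-\zeta^{3\epsilon}. \]
Expand this as in (\ref{trace}), with coefficients $e_{mn}$. Then $e_{20}=-\zeta^\epsilon f_{20}+\zeta^{2\epsilon}f'_{20}$, where $f'_{20}$ is the corresponding coefficient for $w_N^{-1}$. By Lemma \ref{top} we can choose $\epsilon$ so that $e_{20}$ is nonzero when $t_1=t_2$. But when $t_1=t_2$ the determinant is independent of $N$, which forces $\sum_{m+n=2}e_{mn}=0$ there. So some other coefficient $e_{mn}$ is nonzero as well.

Clear the denominators of the $e_{mn}$. For large $N$ the different terms of the expansion involve disjoint sets of monomials, and these sets move apart as $N\to\infty$. Thus the Newton polytopes of the Alexander polynomials of the $L_N$ have unbounded diameter, and there are infinitely many distinct links among them.
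\end{proof}

\section{The case of a complex parameter}

The matrix $J=\diag(1,1,-q/(1+q^2))$ satisfies
\begin{equation}\label{J}
\rho^TJ=-q\,\phi,\qquad \bar\rho^{\,T}J=-q^{-1}\phi,
\end{equation}
where the bar sends $q$ to $q^{-1}$. So the generators (\ref{gens}) are unitary reflections for the hermitian form $\bar v^TJv'$ on ${\bf Q}(q)^3$. This is Squier's form. It is positive definite for $q$ on the unit circle near $-1$, so it has no nonzero isotropic vector over ${\bf Q}(q)$.

For a braid $g$, let $f_g=\phi\,g\,\rho$. This is a rational function of $q$ with no poles other than $0$, $1$ and $\infty$.

\begin{lemma}\label{zero}
Suppose that $f_g$ is not identically zero and vanishes at $q_0\ne0,1$. Then $\beta_4$ is unfaithful at $q_0$, and its image is indiscrete at every $q\ne q_0$ sufficiently near $q_0$.
\end{lemma}

\begin{proof}
Let $S$ be the subgroup of $B_4$ generated by $\sigma_2$ and $g\sigma_2g^{-1}$, and let $W$ be the span of $\rho$ and $g\rho$. At $q_0$ these two vectors are independent, because $\phi\rho=(q-1)^2$. There $S$ preserves the line through $g\rho$ and the plane $W$, so its image is triangular. Hence the third derived subgroup $S'''$ acts trivially at $q_0$.

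Over ${\bf Q}(q)$, the plane $W$ is nondegenerate, and $\rho$ and $g\rho$ are neither parallel nor orthogonal. So no nontrivial powers of the two generators of $S$ have a common eigenline in $W$, and $\beta_4(S)$ is not virtually soluble. By the Tits alternative it contains a nonabelian free group, and so does $\beta_4(S''')$. Choose $s_1,s_2\in S'''$ whose Burau matrices freely generate a free group. They lie in the kernel at $q_0$, which proves the first assertion.

For $q$ near $q_0$, the images of $s_1$ and $s_2$ lie in a Zassenhaus neighbourhood of the identity in $PGL(3,{\bf C})$. If the image of $B_4$ is discrete, they generate a nilpotent group, whose derived length is bounded independently of $q$. So one fixed nontrivial word in $s_1$ and $s_2$ becomes trivial at $q$. This happens for only finitely many $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
Let $\Omega$ be an open disc in ${\bf C}$, or an open interval in ${\bf R}$, which misses $0$ and the unit circle. By Lemma \ref{zero}, it suffices to find a braid $g$ for which $f_g$ is not identically zero and has a zero in $\Omega$.

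Put $\theta=-[3]/q$. Since $\theta'/\theta$ is not a constant multiple of $1/q$, the function $\log|\theta|/\log|q|$ is not constant on $\Omega$. So there are odd integers $m$ and $n>0$ such that $|\psi|-1$ takes both signs on $\Omega$, where $\psi=q^m\theta^n$. If $\Omega$ is an interval, then $q\theta=-[3]<0$, so $\psi$ is negative and $1+\psi$ changes sign. If $\Omega$ is a disc, then $\psi(\Omega)$ contains an arc of the unit circle, and so contains an $r$th root of $-1$ for some $r\geq 1$. After multiplying $m$ and $n$ by $r$, the nonconstant function $1+\psi$ has a zero in $\Omega$.

Now let
\[ g_N=\sigma_3^m\,\tau^N(h\tau^N)^n. \]
Let $N\to\infty$ if $|q|>1$ on $\Omega$, and $N\to-\infty$ otherwise. Then $q^{-N}\tau^N\to P$, locally uniformly on $\Omega$. By (\ref{h}) we have $PhP=\diag(-q,[3],0)$, so
\[ q^{-(n+1)N}f_{g_N}\ \longrightarrow\ -q\bigl((-q)^n+q^m[3]^n\bigr)=(-q)^{n+1}(1+\psi). \]
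For large $|N|$, the function $f_{g_N}$ is therefore not identically zero. It has a zero in $\Omega$, by the intermediate value theorem or by Hurwitz's theorem.
\end{proof}

\section{The case of a prime $p$}

Let $K={\bf Z}_p((1/q))$, so that $|q|>1$, and let $G$ be the image of $B_4$ in $PGL(3,K)$. We fill up the limit set by means of the singular elements $\tau^N$; a similar use of singular elements in $SL(3,{\bf R})$ is made by Dey and Hurtado \cite{DH}.

Let $\ell$ be the line $z=0$ in ${\bf P}^2(K)$, and let $o$ be the point $x=y=0$. As $N\to\infty$, the maps $\tau^N$ converge away from $o$ to the projection from $o$ onto $\ell$. If $g\in G$ and $o\notin g\ell$, then $g$ followed by this projection is a projective transformation of $\ell$, given by the upper left $2\times2$ block of $g$. We call it the {\em compression} of $g$.

\begin{lemma}\label{line}
A nonempty closed subset $Y$ of $\ell$ which is mapped into itself by all compressions is the whole of $\ell$.
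\end{lemma}

\begin{proof}
Use the coordinate $\lambda=y/x$ on $\ell$. By (\ref{gens}) and (\ref{ab}), the compressions of $\sigma_3^{\pm1}$, $k^j$, $b^j$ and $\sigma_2$ send $\lambda$ to
\[ q^{\pm1}\lambda,\qquad A_j\lambda,\qquad A_j^{-1}\lambda,\qquad \frac{q+\lambda}{1+q\lambda} \]
respectively. So the closed group $\Lambda=\{\kappa\in K^*:\kappa Y=Y\}$ contains $q$ and every $A_j$. Now
\[ A_{-j}=(1-\chi)\Bigl(1+\frac{\chi}{1-\chi}\,q^{-j}\Bigr),\qquad \frac{\chi}{1-\chi}=-1+O(q^{-1}). \]
Letting $j\to\infty$ shows that $1-\chi\in\Lambda$. So for every $j\ge1$, the group $\Lambda$ contains an element $1-q^{-j}+O(q^{-j-1})$. These elements topologically generate the group of series $1+O(q^{-1})$. Hence whether a series $\lambda\in K^*$ lies in $Y$ depends only on its leading coefficient. Let $C\subseteq{\bf Z}_p^*$ be the set of leading coefficients which occur.

Being closed and invariant under $q^{\pm1}$, the set $Y$ contains $0$ or $\infty$. The compression of $\sigma_2$ sends these to $q$ and $q^{-1}$, so $1\in C$. If $d\in C$, then applying this compression to $\lambda=d$ shows that $1/d\in C$. If moreover $d\ne-1$, applying it to $\lambda=d/q$ shows that $1/(1+d)\in C$, and so $1+d\in C$. Thus $C={\bf Z}_p^*$, and $Y=\ell$.
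\end{proof}

\begin{lemma}\label{pencil}
Every nonempty closed $G$--invariant set of points contains $\ell$. Every nonempty closed $G$--invariant set of lines contains all the lines through some point.
\end{lemma}

\begin{proof}
Since $\sigma_2$ moves $o$, such a set of points contains a point other than $o$. Applying powers of $\tau$, we see that it meets $\ell$, and that the intersection is mapped into itself by all compressions. Lemma \ref{line} gives the first assertion.

By (\ref{J}) we have $J\sigma_iJ^{-1}=\sigma_i^T$ for each $i$. So the group of transformations which $G$ induces on the dual plane is conjugate to $G$, and the second assertion follows from the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimal}]
Let $Z$ be a nonempty closed $G$--invariant set of flags. The points $o$, $\sigma_2o$ and $\sigma_1\sigma_2o$ are not collinear, so $Z$ contains a flag whose line misses $o$. Under $\tau^N$ this flag converges to a flag on the line $\ell$. Thus the set of points $v\in\ell$ with $(v,\ell)\in Z$ is nonempty. It is closed and is mapped into itself by all compressions, so by Lemma \ref{line} it is all of $\ell$.

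Let $Z_1$ be the set of lines all of whose flags lie in $Z$. It is closed and invariant, and we have just seen that it is nonempty. Let $Z_2$ be the set of points $v$ such that every line through $v$ lies in $Z_1$. This too is closed and invariant, and it is nonempty by Lemma \ref{pencil}. Applying that lemma again, $Z_2$ contains $\ell$. Every line meets $\ell$, so every line lies in $Z_1$, and $Z$ is the whole flag space.
\end{proof}

\begin{remark}
Suppose that $\beta_4\otimes{\bf Z}_p$ is faithful. Then $G\cong B_4/centre(B_4)$ has a subgroup of finite index which maps onto ${\bf Z}$. It therefore fails to have property (T), and is not a lattice in $PGL(3,K)$. So a positive answer to the question of Cooper and Long would produce a finitely presented discrete group of infinite covolume with full limit set. The real groups with full limit set constructed in \cite{DH} are infinitely generated.
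\end{remark}

We do not know whether this happens for any prime. Nor do we know whether the distortion of $\beta_4$ is worse than quadratic, or whether the links in Corollary \ref{links} can be replaced by knots.

\begin{thebibliography}{GWY}

\bibitem[AFN]{AFN} R Alperin, B Farb, G Noskov, {\em A strong Schottky lemma for nonpositively curved singular spaces}, Geom. Dedicata 92 (2002) 235--243

\bibitem[BBB]{BBB} V Bharathram, J\,S Birman, T\,E Brendle, {\em The Burau representation of the braid group is faithful for $n=4$}, arXiv:2607.05283

\bibitem[Bi1]{Big1} S Bigelow, {\em The Burau representation is not faithful for $n=5$}, Geom. Topol. 3 (1999) 397--404

\bibitem[Bi2]{Big2} S Bigelow, {\em Does the Jones polynomial detect the unknot?}, J. Knot Theory Ramifications 11 (2002) 493--505

\bibitem[Bir]{Bir} J\,S Birman, {\em Braids, links, and mapping class groups}, Ann. of Math. Studies 82, Princeton University Press (1974)

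\bibitem[Br]{Br} K\,S Brown, {\em Buildings}, Springer (1989)

\bibitem[CI]{CI} M Calvez, T Ito, {\em A Garside-theoretic analysis of the Burau representations}, J. Knot Theory Ramifications 26 (2017)

\bibitem[CL1]{CL1} D Cooper, D\,D Long, {\em A presentation for the image of Burau$(4)\otimes{\bf Z}_2$}, Invent. Math. 127 (1997) 535--570

\bibitem[CL2]{CL2} D Cooper, D\,D Long, {\em On the Burau representation modulo a small prime}, Geom. Topol. Monogr. 1 (1998) 127--138

\bibitem[DH]{DH} S Dey, S Hurtado, {\em Remarks on discrete subgroups with full limit sets in higher rank Lie groups}, preprint (2024)

\bibitem[EKT]{EKT} S Eliahou, L\,H Kauffman, M\,B Thistlethwaite, {\em Infinite families of links with trivial Jones polynomial}, Topology 42 (2003) 155--169

\bibitem[GWY]{GWY} J Gibson, G Williamson, O Yacobi, {\em 4-strand Burau is unfaithful modulo 5}, preprint (2023)

\bibitem[J]{J} V\,F\,R Jones, {\em Hecke algebra representations of braid groups and link polynomials}, Ann. of Math. 126 (1987) 335--388

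\bibitem[Ka]{Ka} T Kanenobu, {\em Infinitely many knots with the same polynomial invariant}, Proc. Amer. Math. Soc. 97 (1986) 158--162

\bibitem[Kr]{Kr} D Krammer, {\em Braid groups are linear}, Ann. of Math. 155 (2002) 131--156

\bibitem[Le]{Lee} D Lee, {\em Salter's question on the image of the Burau representation of $B_4$}, arXiv:2412.11853

\bibitem[LP]{LP} D\,D Long, M Paton, {\em The Burau representation is not faithful for $n\ge6$}, Topology 32 (1993) 439--447

\bibitem[Mo]{Mo} J\,A Moody, {\em The Burau representation of the braid group $B_n$ is unfaithful for large $n$}, Bull. Amer. Math. Soc. 25 (1991) 379--384

\bibitem[MOV]{MOV} S Morier-Genoud, V Ovsienko, A\,P Veselov, {\em Burau representation of braid groups and $q$-rationals}, Int. Math. Res. Not. (2024)

\bibitem[Mor]{Mor} H\,R Morton, {\em The multivariable Alexander polynomial for a closed braid}, Contemp. Math. 233 (1999) 167--172

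\bibitem[Sc1]{Sc1} N Scherich, {\em Classification of the real discrete specialisations of the Burau representation of $B_3$}, Math. Proc. Cambridge Philos. Soc. 168 (2020)

\bibitem[Sc2]{Sc2} N Scherich, {\em Discrete real specializations of sesquilinear representations of the braid groups}, Algebr. Geom. Topol. 23 (2023)

\bibitem[Sq]{Sq} C\,C Squier, {\em The Burau representation is unitary}, Proc. Amer. Math. Soc. 90 (1984) 199--202

\bibitem[St]{St} A Stoimenow, {\em The skein polynomial of closed 3-braids}, J. Reine Angew. Math. 564 (2003) 167--180

\bibitem[WZ]{WZ} S Witzel, M\,C\,B Zaremsky, {\em A free subgroup in the image of the 4-strand Burau representation}, J. Knot Theory Ramifications 24 (2015)

\end{thebibliography}
\end{document}
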